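# A short proof that the time-invariant splitting graph has finite expected size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos and Haslegrave proved that their vertex-splitting process has a unique invariant random graph $M(\lambda)$, and that $\mathbb E|M(\lambda)|<\infty$. We prove both statements in about two pages, using the degree of the root and one integral inequality. The proof gives an explicit bound. It also shows that $\mathbb E|M(\lambda)|$ is continuous in $\lambda$, which they left open. A separate short argument shows that the double-exponential form of our bound is correct.

## 1. Introduction

Fix $\lambda>0$. Graphs are countable loopless multigraphs, and $|G|$ is the number of vertices of $G$.

Start from a connected rooted graph $G$. Each vertex lives for an $\operatorname{Exp}(1)$ time and then splits into two children. Each edge-end at that vertex moves to a child chosen by a fair coin, and so does the root if it is there. The two children are joined by $\operatorname{Po}(\lambda/2)$ new edges. All choices are independent. This is the *full process*.

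The component $G_t$ of the root at time $t$ is the *cluster process*. Components never merge, so the cluster process is itself Markov. A random $G$ is *invariant* if the law of the rooted graph $G_t$ does not depend on $t$. When $G$ is a single vertex, we write $F_t$ for the full process and $C_t$ for the cluster process.

**Theorem 1.** *Let $\lambda>0$.*

**(a)** *There is an invariant random connected rooted graph $M=M(\lambda)$ with root degree $\operatorname{Po}(\lambda)$. If the root of $G$ has almost surely finite degree, then $G_t\to M$ in total variation. In particular, $M$ is the unique invariant graph, in law, with finite expected root degree.*

**(b)** $\displaystyle \mathbb E|M|\le \exp\big((\lambda^2+\lambda/2)(e^{\lambda}+e^{\lambda/2})\big)<\infty.$

### Previous work

Existence, uniqueness and finiteness of $\mathbb E|M|$ are due to Georgakopoulos and Haslegrave [1, Theorems 1.4 and 1.5]. I know of no other proof.

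They construct $M$ by long-range percolation on the leaves of an infinite random tree. For finiteness, they condition on a split near time $0$ and derive a differential inequality for $\mathbb E|C_t|$. This requires the expected cluster size conditioned on each of four rare events, an auxiliary "singleton-free" process, and domination lemmas for conditioned Poisson variables. No explicit bound is stated.

For the synchronous model, in which all vertices split at once, the same authors bounded the expected size between $e^{c\lambda}$ and $e^{e^{C\lambda}}$ [2]. Easo, Hutchcroft and Kurrek [3] showed that it is $e^{e^{\Theta(\lambda)}}$.

### What is new

The main contribution is the proof of Theorem 1, which is complete in Sections 2 and 3. We decompose the cluster according to the siblings that the root has shed. A sibling's descendants can contribute only if the root has not been isolated since that sibling was born. This event is *independent* of what happens among those descendants. We therefore never need to estimate how a rare event biases a cluster size, which is the main difficulty in [1]. The four events, the auxiliary process, the domination lemmas and the infinite tree are all unnecessary.

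Three ideas are borrowed. The Markov chain (1) below appears in [1, Lemma 2.1], where it follows the end of an edge. The aim of a Grönwall-type bound is also from [1]. Restarting at an isolated root is used for uniqueness in [2].

The last two sections are not needed for Theorem 1. Section 4 proves continuity of $\mathbb E|M(\lambda)|$ and a double-exponential lower bound, both of which appear to be new. Section 5 gives a condensed proof of the remaining theorem of [1], the connectivity threshold, following the original strategy.

No result of [1, 2, 3] is assumed. Besides Poisson thinning, we use two textbook facts.

* An irreducible Markov chain with stationary distribution $\pi$ has mean return time $1/\pi(i)$ to each state $i$ [4, Theorem 1.7.7].
* The Yule population $|F_t|$ is geometric on $\{1,2,\dots\}$ with mean $e^t$ [5, Section XVII.3].

## 2. Families and the degree of the root

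Give each vertex its own independent randomness: a lifetime, a Poisson number of new edges, and the coins used when it splits. The *family* of $v$ is the subgraph of the full process induced by the living descendants of $v$, where $v$ counts as its own descendant. Two facts follow directly from the rules.

**(F)** At time $s$ after the birth of $v$, its family is a copy of $F_s$, built from the randomness of the descendants of $v$. An edge-end that starts at $v$ moves by the same rule as a root. So the component *within the family* that contains this edge-end is a copy of $C_s$.

**(I)** If the root $v$ is isolated at some time, then from that time on the cluster lies in the family of $v$.

Let $D_t$ be the degree of the root. It changes only when the root splits. This happens at the times of a rate-one Poisson process, and at each such time the degree takes a step of the Markov chain

$$d\longmapsto \operatorname{Bin}(d,1/2)+\operatorname{Po}(\lambda/2). \tag{1}$$

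The steps are independent of the times. By thinning, a step takes the law $\operatorname{Po}(\mu)$ to $\operatorname{Po}((\mu+\lambda)/2)$. Hence $\operatorname{Po}(\lambda)$ is stationary, and after $n$ steps from $0$ the law is $\operatorname{Po}(\lambda(1-2^{-n}))$. In particular, the root degree of $C_t$ has mean at most $\lambda$ and converges in law to $\operatorname{Po}(\lambda)$.

Let $\tau=\inf\{t\ge0:D_t=0\}$. Write $\mathbb P_d$ when $D_0=d$, and put $p(t)=\mathbb P_1(\tau>t)$.

**Lemma 2.** *For all $d$ and $t$ we have $\mathbb P_d(\tau>t)\le d\,p(t)$. Moreover,*
$$\int_0^\infty p(t)\,dt\le e^\lambda+e^{\lambda/2}.$$

*Proof.* The case $d=0$ is trivial, so let $d\ge1$. Let $\tau_j$ be the first time that the root meets neither the $j$th of its $d$ initial edges nor any edge created after time $0$. Then $\mathbb P_d(\tau_j>t)=p(t)$. An edge that leaves the root never returns, so $\tau=\max_{j\le d}\tau_j$. This gives the first claim, and also $\mathbb E_d\tau\ge\mathbb E_1\tau$.

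Each step takes mean time $1$, so $\mathbb E_d\tau$ is also the mean number of steps that (1) needs to reach $0$. The chain is irreducible with stationary law $\operatorname{Po}(\lambda)$, so its mean return time to $0$ is $e^\lambda$. Its first step leaves $0$ with probability $1-e^{-\lambda/2}$. Therefore
$$e^\lambda\ge 1+(1-e^{-\lambda/2})\,\mathbb E_1\tau,$$
which rearranges to $\int_0^\infty p=\mathbb E_1\tau\le e^\lambda+e^{\lambda/2}$. ∎

## 3. Proof of Theorem 1

### (a) Existence and uniqueness

Start from any $G$ with $D_0<\infty$ almost surely. The component of the current root within the family of the initial root is a copy of $C_t$. It is contained in $G_t$, and by (I) it equals $G_t$ if $\tau\le t$. By Lemma 2,

$$d_{\rm TV}(G_t,C_t)\le \mathbb E\min\{1,D_0\,p(t)\}\longrightarrow0 \qquad(t\to\infty). \tag{2}$$

Taking $G=C_s$ gives $d_{\rm TV}(C_{s+t},C_t)\le\lambda p(t)$ for every $s$. So the laws of $C_t$, which live on the countable set of finite connected rooted graphs, are Cauchy in total variation. Let $M$ have the limit law. Its root degree is $\operatorname{Po}(\lambda)$.

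Running the process for time $t$ cannot increase total variation distance. Hence $M_t$ has the law $\lim_{s\to\infty}C_{s+t}=M$, so $M$ is invariant. Finally, (2) gives $G_t\to M$, and if $G$ is invariant this forces $G$ to have the law of $M$. ∎

### (b) Finite expected size

Start from a single vertex and put $m(t)=\mathbb E|C_t|\le e^t$.

Let $\sigma_1<\sigma_2<\cdots$ be the times at which the root splits. The $n$th split produces the new root and a sibling $w_n$. Let $X_n$ and $Y_n$ be their respective degrees at birth. By thinning, $X_n=A+Z$ and $Y_n=B+Z$, where $A,B$ count inherited edges, $Z$ counts new edges, and $A,B,Z$ are independent Poisson variables with means at most $\lambda/2$. Thus

$$\mathbb E[X_nY_n]=\mathbb EX_n\,\mathbb EY_n+\operatorname{Var}Z\le c:=\lambda^2+\lambda/2. \tag{3}$$

The *root history* $\mathcal R=(\sigma_n,X_n,Y_n)_{n\ge1}$ uses only the randomness of the successive roots. It is therefore independent of the randomness of the descendants of the $w_n$.

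Fix $t$. Every non-root vertex of $F_t$ lies in the family of some $w_n$ with $\sigma_n\le t$. We make two observations about this family.

1. By (I), it can meet $C_t$ only on the event $E_n=\{D_u>0\text{ for all }u\in[\sigma_n,t]\}$. This event is determined by $\mathcal R$.

2. The only edges leaving it are the $Y_n$ edges that $w_n$ had at birth. If one of its vertices lies in $C_t$, follow a path from that vertex to the root until the path first leaves the family. This shows that the vertex is connected *within the family* to one of these $Y_n$ edge-ends. By (F), the component within the family of each such edge-end has expected size $m(t-\sigma_n)$ given $\mathcal R$.

Conditioning on $\mathcal R$ therefore gives
$$m(t)\le 1+\mathbb E\sum_{n:\,\sigma_n\le t}\mathbf 1_{E_n}\,Y_n\,m(t-\sigma_n).$$

Given the process up to time $\sigma_n$, the event $E_n$ has probability at most $X_n\,p(t-\sigma_n)$, by Lemma 2. Also, $(X_n,Y_n)$ is independent of $\sigma_n$, and the $\sigma_n$ form a rate-one Poisson process. So (3) yields

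$$m(t)\le 1+c\,\mathbb E\sum_{n:\,\sigma_n\le t}p(t-\sigma_n)\,m(t-\sigma_n)=1+c\int_0^t p(s)\,m(s)\,ds. \tag{4}$$

Now apply Grönwall's argument. The right side $f(t)$ of (4) is finite and satisfies $f(0)=1$ and $f'\le cpf$ almost everywhere. Hence, by Lemma 2,
$$m(t)\le f(t)\le\exp\Big(c\int_0^\infty p\Big)\le\exp\big(c\,(e^\lambda+e^{\lambda/2})\big).$$
Since $C_t\to M$ in law, Fatou's lemma gives the same bound for $\mathbb E|M|$. ∎

## 4. Dependence on $\lambda$

Put $\chi(\lambda)=\mathbb E|M(\lambda)|$. In [1, Section 1.2], continuity of $\chi$ is left open and growth like $\lambda^{\Theta(\lambda)}$ is conjectured. We prove continuity and disprove the conjecture.

**Proposition 3.** *The function $\chi$ is continuous on $(0,\infty)$.*

*Proof.* Fix $\Lambda$ and consider $\lambda\le\Lambda$. Extra edges can only delay isolation, so $p=p_\lambda\le p_\Lambda$. By Section 3, $c\,m(t)\le K$ for a constant $K=K(\Lambda)$.

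Let $s\le t$. By memorylessness, the number of vertices of $F_t$ descended from the root at time $t-s$ has the law of $|F_s|$. All other vertices of $C_t$ lie in families of $w_n$ with $\sigma_n\le t-s$. Keeping only these terms in the derivation of (4) bounds their expected number by $K\int_s^\infty p_\Lambda$. Letting $t\to\infty$, Fatou's lemma gives, for every $R>0$,
$$\mathbb E(|M|-R)^+\le \mathbb E(|F_s|-R)^++K\int_s^\infty p_\Lambda .$$
The right side does not depend on $\lambda$, and it is small if we choose first $s$ and then $R$ large. So $\chi$ is the uniform limit on $(0,\Lambda]$ of $\mathbb E\min\{|M|,R\}$ as $R\to\infty$.

For fixed $R$, this last function is the uniform limit of $\mathbb E\min\{|C_t|,R\}$ as $t\to\infty$, because $d_{\rm TV}(M,C_t)\le\Lambda p_\Lambda(t)$.

Finally, $\mathbb E\min\{|C_t|,R\}$ is continuous in $\lambda$. Indeed, the expected number of splits by time $t$ is less than $e^t$. So the processes with parameters $\lambda$ and $\lambda'$ can be coupled to agree until time $t$, except with probability at most $|\lambda-\lambda'|e^t/2$. ∎

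**Proposition 4.** *If $\lambda\ge128^2$, then $\chi(\lambda)\ge\frac1{128}\exp\big(\frac1{16}e^{\lambda/32}\big)$. Hence $\chi(\lambda)=e^{e^{\Theta(\lambda)}}$ as $\lambda\to\infty$.*

As in [3], we follow the largest cluster through the scales. Here a convexity estimate replaces their sprinkled renormalisation.

*Proof.* Give a vertex of $F_t$ in generation $j$ the weight $2^{-j}$. Given the genealogy and the edges, this is the probability that the root, or an extra edge-end started at the initial vertex, lands there. Let $W_t$ be the largest weight of a component. Put $\phi(w)=(1-w)^2$ and $g(t)=\mathbb E\phi(W_t)$.

Let $h(s)$ be the expectation of $\phi(W_t)$ given that the first split occurs at time $t-s$. It depends only on $s$. Then $g(t)=\int_0^te^{s-t}h(s)\,ds$, so $g'=h-g$ almost everywhere.

Under this conditioning, the families of the first two children are independent copies of $F_s$. Let $a,b$ be their values of $W_s$. We always have $W_t\ge\max(a,b)/2$. With probability $1-e^{-\lambda ab/2}$ their heaviest components are joined by an edge, and then $W_t\ge(a+b)/2$. The function $\phi$ is decreasing and $2$-Lipschitz on $[0,1]$, and
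$$\phi\Big(\frac{a+b}2\Big)=\frac{\phi(a)+\phi(b)}2-\frac{(a-b)^2}4 .$$
It follows that, for almost every $s$,

$$g'(s)\le \mathbb E\big[\min(a,b)\,e^{-\lambda ab/2}\big]-\tfrac14\,\mathbb E(a-b)^2. \tag{5}$$

Suppose $g(s)\le1/8$. Then $\mathbb P(W_s\ge1/2)\ge1/2$ by Markov's inequality. With $q=\mathbb P(W_s<1/4)$, this gives $\frac14\mathbb E(a-b)^2\ge q/64$. Since $ue^{-\lambda u^2/2}\le\lambda^{-1/2}$ for $u\ge 0$, the first term in (5) is at most
$$e^{-\lambda/32}+2q\lambda^{-1/2}\le e^{-\lambda/32}+q/64 .$$
So $g'\le e^{-\lambda/32}$ almost everywhere while $g\le1/8$. As $g(0)=0$, at time $t=e^{\lambda/32}/8$ we still have $g(t)\le1/8$, and thus $\mathbb P(W_t\ge1/2)\ge1/2$.

Let $Q_t$ be the sum of the squared vertex weights. A split halves the contribution of the splitting vertex, so $\mathbb EQ_t=e^{-t/2}$. Hence with probability at least $1/4$, both $W_t\ge1/2$ and $Q_t\le4e^{-t/2}$. In that case the heaviest component has at least $W_t^2/Q_t\ge e^{t/2}/16$ vertices by Cauchy–Schwarz, and it contains the root with conditional probability at least $1/2$. So $m(t)\ge e^{t/2}/128$.

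The coupling in Section 3(a), started from $M$, gives $\chi(\lambda)\ge m(t)$. The matching upper bound is Theorem 1(b). ∎

## 5. The connectivity threshold

Taking $t=(1\mp\varepsilon)\lambda$ and $\lambda\to\infty$ in the next result gives the sharp threshold of [1, Theorem 1.6].

**Theorem 5.** *For $\lambda\ge2$ and $t\ge0$,*
$$\mathbb P(F_t\text{ is disconnected})\le2\lambda e^{-\lambda/2}+8\lambda e^{t-\lambda},$$
$$\mathbb P(F_t\text{ is disconnected and has an isolated vertex})\ge1-3e^{(\lambda-t)/2}.$$

*Proof.* Condition on the genealogical tree up to time $t$. Its $N=|F_t|$ leaves are the vertices of $F_t$. By thinning, the numbers of edges between pairs of distinct leaves $x,y$ are independent Poisson variables with means $\mu_{xy}=\lambda2^{1-\operatorname{dist}(x,y)}$, where distance is measured in the tree.

*Isolated vertices.* Put $\mu_x=\sum_{y\ne x}\mu_{xy}=\lambda(1-2^{-\operatorname{depth}(x)})\le\lambda$, and let $S=\sum_xe^{\mu_x}\mathbf 1\{x\text{ is isolated}\}$. Given the tree, $S$ has mean $N$ and variance
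$$\sum_x\Big(e^{\mu_x}-1+\sum_{y\ne x}(e^{\mu_{xy}}-1)\Big)\le2\sum_x(e^{\mu_x}-1)\le2Ne^\lambda .$$
By Chebyshev's inequality, $S=0$ has conditional probability at most $2e^\lambda/N$. Since $N$ is geometric, $\mathbb P(N\le r)\le re^{-t}$. Taking $r=e^{(t+\lambda)/2}>1$ proves the second bound.

*Connectedness.* Let $k=\lceil\log_2\lambda\rceil$. Call an internal node of the tree *weak* if its split created no edges. Nodes are weak independently, each with probability $e^{-\lambda/2}$. The probability that some node of depth less than $k$ is weak is at most $2^ke^{-\lambda/2}$.

Suppose there is no such node, but $F_t$ is disconnected. Colour one component red and the rest blue. Call a node *mixed* if its family contains both colours. A mixed node with no mixed child is weak.

Let $v$ be a mixed node of greatest depth, with children $x,y$. Then $v$ is weak, so it has successive ancestors $v=v_0,v_1,\dots,v_k$. Let $z_j$ be the sibling of $v_{j-1}$, for $1\le j\le k$. There are two cases.

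* **Some $z_j$ is mixed.** Then $v$ is weak, and so is another descendant of $v_k$ that is no deeper than $v$. For a given $v$ there are fewer than $2^{k+1}$ such nodes, so this has probability at most $2^{k+1}e^{-\lambda}$.

* **No $z_j$ is mixed.** Then $v$ is weak, and the family of each $z_j$ has no edge to the family of $x$ or no edge to the family of $y$. For a given $v$, this has probability at most
$$e^{-\lambda/2}\prod_{j=1}^k2e^{-\lambda2^{-j-1}}=2^ke^{-\lambda+\lambda2^{-k-1}}\le2^{k+1}e^{-\lambda}.$$

Sum over the $N-1$ internal nodes $v$, and use $\mathbb EN=e^t$ and $2^k\le2\lambda$. ∎
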